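\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\avg}{\mathrm{avg}}
\newcommand{\tsc}{\mathrm{sc}}

\title{A Short Proof of Proportionality for Dynamic Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic ranking rule orders candidates on the basis of approval ballots, taking into account that some candidates have been selected already. Israel and Brill (2021) showed that dynamic Phragmén represents every cohesive group of voters near the top of its ranking. Their proof tracks the variance of the voters' budgets through the run of the rule. We give a short proof that instead adds up the areas of triangles. It also yields a stronger theorem: the variance term of the original bound disappears, and the resulting guarantee on average satisfaction is tight up to an additive constant. For dynamic sequential PAV, a similarly short argument improves their quadratic bound to a nearly linear one.
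\end{abstract}

\section{Introduction}\label{sec:intro}

At a live Q\&A event, listeners upvote questions and a moderator picks from a ranked list. A fair list should reflect the interests of all sizable parts of the audience, and it should remember who has been served by earlier picks. \citet{IB21} modeled this task and adapted two classical voting rules to it: sequential Phragmén and sequential PAV.

Their main theorem concerns \emph{dynamic Phragmén}, in which voters earn credits to buy positions in the ranking, after working off debts for the candidates picked so far. Suppose that a group $V$ forms an $\alpha$-fraction of the electorate and agrees on $\lambda$ of the remaining candidates. The theorem says that the members of $V$ approve, on average, at least $\lambda$ candidates in the first
\begin{equation}\label{eq:old}
    \left\lceil \frac{2(\lambda+m+1)+s\cdot|V|}{\alpha}\right\rceil
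\end{equation}
positions. Here $m$ counts the picked candidates with a supporter in $V$, and $s$ is the sum of the squared deviations of the group's debts from their mean.

The proof computes how a potential function changes with each individual payment, extracts a bound on the so-called proportionality degree, and converts this bound into~\eqref{eq:old}. The term $s\cdot|V|$ comes from the initial value of the potential. This suggests a question:
\begin{quote}
\textit{Is there a direct reason why dynamic Phragmén is proportional, and does the spread of the debts have to appear in the bound?}
\end{quote}
The reason we offer is the following. A voter who rarely pays holds a lot of money for a long time. A cohesive group can never hold more than one credit, because it would spend it. Hence, its members must pay often.

\paragraph{Our Contribution.}
(i)~We turn this observation into a proof of the main theorem of \citet[Theorem~5]{IB21}, with the term $s\cdot|V|$ removed (Section~\ref{sec:phragmen}). The proof uses only the definition of the rule, the area of a triangle, and the nonnegativity of a square.
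(ii)~We give a short proof of a stronger form of their Theorem~6, on dynamic sequential PAV (Section~\ref{sec:pav}).
(iii)~In the appendix, which is not needed for (i) or (ii), we recover their bounds on the proportionality degree and show that our bound for dynamic Phragmén is essentially tight. Theorem numbers and comparisons refer to the arXiv version of their paper.

\paragraph{Related Work.}
Proportional rankings and the notion of group representation are due to \citet{SLB17}. The closest predecessor of our argument is the proof by \citet{Sko21} that sequential Phragmén has proportionality degree at least $(\ell-1)/2$. That proof introduced the variance potential, which \citet{IB21} extended to debts and \citet{Sko26} to additive utilities. We know of no earlier proof of this bound that avoids the potential. In particular, one cannot derive it from extended justified representation \citep{SFF17}, since sequential Phragmén violates that axiom \citep{BFJL17}. \citet{FGK26} study the proportionality degree of the rule in participatory budgeting.

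From \citet{Sko21} we keep the two opening observations of the proof, namely that the process lasts long enough and that a cohesive group holds at most one credit. What we replace is the analysis of the potential. Computing the area under a sawtooth curve from the lengths of its teeth is a standard device in renewal theory, and it underlies lower bounds on the \emph{age of information} in communication networks \citep{KSU18}. Our step is to apply it to the voters' balances.

For sequential PAV, the use of the harmonic mean follows \citet{SLB17}. Reducing proportionality to an upper bound on marginal contributions is also the approach of \citet{Sko21}, who obtains better numerical bounds in the non-dynamic setting for prefixes of length at most~200.

\section{Preliminaries}\label{sec:prelims}

There are voters $N=\{1,\dots,n\}$ and a finite set $C$ of candidates. Voter $i$ approves the candidates in $A_i\subseteq C$ and is called a \emph{supporter} of each of them. For a nonempty group $V\subseteq N$ and a set $S\subseteq C$, the \emph{average satisfaction} is
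\[ \avg_V(S)=\frac{1}{|V|}\sum_{i\in V}|A_i\cap S|. \]
For a ranking $r$, we write $r_{\le h}$ for the set of candidates in its first $h$ positions; this is the set of all ranked candidates if $r$ has fewer than $h$ positions. Finally, $H_h=1+\frac12+\dots+\frac1h$.

\section{Dynamic Ranking Rules}\label{sec:rules}

A \emph{dynamic ranking rule} receives the ballots and a sequence $X$ of \emph{implemented} candidates, and returns a ranking $r$ of $C\setminus X$. We recall two rules of \citet{IB21}. Ties may be broken arbitrarily.

\paragraph{Dynamic Phragmén.}
The rule first goes through $X$ and splits a debt of $1$ for each implemented candidate among its supporters, keeping their largest accumulated debt as small as possible.\footnote{A candidate without supporters causes no debt if it is implemented, and is placed at the end of the ranking otherwise.} Let $d_i\ge0$ be the total debt of voter $i$. Then a clock starts. Voter $i$ has balance $-d_i$ at time $0$ and earns one credit per unit of time. We call the positive part of her balance her \emph{cash}. As soon as the supporters of an unranked candidate in $C\setminus X$ hold a total of $1$ in cash, they pay all of it, and the candidate takes the next position of $r$. Supporters who are still in debt pay nothing.

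Our guarantees use only one property of the debts. For every group $V$,
\begin{equation}\label{eq:debt}
    \sum_{i\in V}d_i\le m, \qquad\text{where } m=\Bigl|X\cap\bigcup_{i\in V}A_i\Bigr|.
\end{equation}
This holds because only $m$ implemented candidates can charge members of $V$, and each charges at most~$1$ in total.

\paragraph{Dynamic seqPAV.}
Let $\tsc(S)=\sum_{i\in N}H_{|A_i\cap S|}$, with $H_0=0$. The rule fills the positions of $r$ from the top. If $S$ consists of $X$ and the candidates ranked so far, the next position goes to a candidate $c\notin S$ with the largest \emph{marginal contribution}
\[ \tsc(S\cup\{c\})-\tsc(S)=\sum_{i\,:\,c\in A_i}\frac{1}{|A_i\cap S|+1}. \]

\section{Proportionality of Rankings}\label{sec:prop}

As in the work of \citet{IB21}, the function $\kappa$ in the next definition may also depend on $V$ and $X$.

\begin{definition}[Group representation]
A dynamic ranking rule satisfies \emph{$\kappa$-group representation} if, for all ballots, all $X$, all $\alpha\in(0,1]$, and all $\lambda\in\mathbb N$, every group $V$ with $|V|\ge\alpha n$ and $|\bigcap_{i\in V}A_i\setminus X|\ge\lambda$ has $\avg_V(r_{\le\kappa(\alpha,\lambda)})\ge\lambda$.
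\end{definition}

A smaller $\kappa$ gives a stronger guarantee. We say that $V$ is \emph{waiting at depth $h\ge1$} if some candidate in $\bigcap_{i\in V}A_i\setminus X$ lies outside $r_{\le h}$. If a group as in the definition is not waiting at depth $h$, then each of its members approves at least $\lambda$ candidates in $r_{\le h}$. Thus, only waiting groups need to be considered.

\subsection{Dynamic Phragmén}\label{sec:phragmen}

\begin{theorem}\label{thm:phragmen}
Under dynamic Phragmén, every group $V$ with $|V|\ge\alpha n$ that is waiting at depth $h$ has
\[ \avg_V(r_{\le h})\ge\frac{\alpha h}{2}-m-1. \]
Consequently, the rule satisfies $\kappa$-group representation for
\[ \kappa(\alpha,\lambda)=\left\lceil\frac{2(\lambda+m+1)}{\alpha}\right\rceil. \]
\end{theorem}

\begin{proof}
Let $v=|V|$, and stop the process right after the $h$-th purchase, at time $T$. The voters have earned $nT$ credits and spent $h$, so $vT\ge\alpha nT\ge\alpha h$. Up to time $T$, the total cash of $V$ never exceeds $1$, since otherwise the candidate that $V$ is waiting for would have been bought.

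For each $i\in V$ with $d_i<T$, cut the interval $[d_i,T]$ at the times when $i$ pays. On each piece, her cash rises from $0$ at unit rate, so a piece of length $z$ contributes $z^2/2$ to the area under her cash curve (see Figure~\ref{fig:saw}). Let $z_1,\dots,z_J$ be the lengths of all pieces of all voters in $V$. Then
\[
    J\le v\bigl(\avg_V(r_{\le h})+1\bigr),\qquad
    \sum_{j}z_j\ge vT-m,\qquad
    \sum_{j}\frac{z_j^2}{2}\le T.
\]
The first inequality holds because voters pay only for candidates they approve. The second follows from~\eqref{eq:debt}. In the third, the left-hand side is the integral over $[0,T]$ of the total cash of $V$.

Since $(1-vz/2)^2\ge0$, we have $1\ge vz-v^2z^2/4$ for every $z$. Summing over the pieces and dividing by $v$ gives
\[
    \avg_V(r_{\le h})+1\;\ge\;\frac Jv\;\ge\;\sum_j z_j-\frac v2\sum_j\frac{z_j^2}{2}
    \;\ge\; vT-m-\frac{vT}{2}\;\ge\;\frac{\alpha h}{2}-m.
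\]
For $h=\kappa(\alpha,\lambda)$, this yields $\avg_V(r_{\le h})\ge\lambda$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.9cm]
    \filldraw[fill=blue!15,thick] (1,0)--(2.5,1.5)--(2.5,0)--cycle;
    \filldraw[fill=blue!15,thick] (2.5,0)--(3.5,1)--(3.5,0)--cycle;
    \filldraw[fill=blue!15,thick] (3.5,0)--(5.3,1.8)--(5.3,0)--cycle;
    \draw[dashed,thick] (0,-1)--(1,0);
    \draw[->] (0,0)--(5.9,0) node[right] {\small time};
    \draw[->] (0,-1.2)--(0,2) node[above] {\small balance};
    \node[left] at (0,-1) {$-d_i$};
    \node[above left] at (1,0) {$d_i$};
    \node[below] at (5.3,0) {$T$};
    \node[below] at (1.75,0) {$z_1$};
    \node[below] at (3,0) {$z_2$};
    \node[below] at (4.4,0) {$z_3$};
\end{tikzpicture}
\caption{The balance of a voter who clears her debt and then pays twice. The triangles of all voters in a waiting group have total area at most $T$.}
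\label{fig:saw}
\end{figure}

Because $s\ge0$, Theorem~\ref{thm:phragmen} implies the bound~\eqref{eq:old}. The gap between the two bounds can be arbitrarily large.

\begin{example}
Let $X$ consist of one candidate whose only supporter belongs to $V$. This voter has debt $1$ and all others have debt $0$, so $m=1$ and $s=1-1/|V|$. The bound~\eqref{eq:old} equals $\lceil(2\lambda+3+|V|)/\alpha\rceil$, whereas Theorem~\ref{thm:phragmen} gives $\lceil(2\lambda+4)/\alpha\rceil$ for groups of every size.
\end{example}

\subsection{Dynamic seqPAV}\label{sec:pav}

Let $y=(\lambda+1+\avg_V(X))/\alpha$. \citet[Theorem~6]{IB21} proved that dynamic seqPAV satisfies $\kappa$-group representation for $\kappa(\alpha,\lambda)=\lceil2y^2\rceil$. As $\ln(2y)\le y$, this is implied by the following result.

\begin{theorem}\label{thm:pav}
Under dynamic seqPAV, every group $V$ with $|V|\ge\alpha n$ that is waiting at depth $h$ has
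\[ \avg_V(r_{\le h})\ge\frac{\alpha h}{H_h}-\avg_V(X)-1. \]
Consequently, the rule satisfies $\kappa$-group representation for $\kappa(\alpha,\lambda)=\lceil2y\ln(2y)\rceil$.
\end{theorem}

\begin{proof}
In each of the first $h$ rounds, the candidate that $V$ is waiting for is available. By the inequality between the harmonic and the arithmetic mean, its marginal contribution is at least
\[ \sum_{i\in V}\frac{1}{|A_i\cap(X\cup r_{\le h})|+1}\;\ge\;\frac{\alpha n}{\avg_V(X)+\avg_V(r_{\le h})+1}. \]
So each of these rounds raises the score by at least this amount. Together they raise it by at most $nH_h$, since each voter gains at most $h$ approved candidates. Comparing the two quantities proves the first claim.

For $h=\lceil2y\ln(2y)\rceil$, the inequality $1+\ln t\le t$ with $t=h/(2y)$ gives
\[ H_h\le1+\ln h\le\ln(2y)+\frac{h}{2y}\le\frac hy. \]
Hence $\avg_V(r_{\le h})\ge\alpha y-\avg_V(X)-1=\lambda$.
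\end{proof}

\section{Conclusion}

The proportionality of dynamic Phragmén follows from counting the pieces of the voters' cash curves and comparing their total length with their total area. Debts merely shorten these curves, so their sum is all that the guarantee needs. For dynamic seqPAV, it suffices to compare the gain per round with the total gain available. We do not know whether the logarithmic factor in Theorem~\ref{thm:pav} can be removed.

\appendix

\section{Additional Details on Section~\ref{sec:prop}}

\subsection{Proportionality Degree}

A rule has \emph{$h$-proportionality degree} $g$ if every group $V$ with $|V|\ge\ell n/h$ and $|\bigcap_{i\in V}A_i\setminus X|\ge g$ has $\avg_V(r_{\le h})\ge g$. Again, only waiting groups matter. \citet[Appendix~C]{IB21} give the bounds
\[ g=\frac{\ell-1}{2}-\frac m2-\frac{s\cdot|V|}{4}\qquad\text{and}\qquad g=\frac{\ell}{\sqrt{2h}}-\avg_V(X)-1 \]
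for dynamic Phragmén and dynamic seqPAV, respectively. Here $s=\sum_{i\in V}(d_i-D/|V|)^2$ with $D=\sum_{i\in V}d_i$.

The second bound follows from Theorem~\ref{thm:pav} with $\alpha=\ell/h$, because the Cauchy--Schwarz inequality gives $H_h^2\le h\sum_{j\ge1}j^{-2}\le2h$. The first bound is slightly better than Theorem~\ref{thm:phragmen} when the debts are almost equal. We obtain it by treating the beginning and the end of the process with more care. For empty $X$, the following result is the bound $(\ell-1)/2$ of \citet{Sko21}.

\begin{proposition}\label{prop:degree}
Under dynamic Phragmén, every group $V$ with $|V|\ge\ell n/h$ that is waiting at depth $h$ has
\[ \avg_V(r_{\le h})\ge\frac{\ell-1}{2}-\frac m2-\min\left\{\frac m2,\frac{s\cdot|V|}{4}\right\}. \]
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:phragmen} and write $I=\sum_jz_j^2/2$ for the total area. At most $v\cdot\avg_V(r_{\le h})$ pieces end with a payment. For these, we again use $1\ge vz-v^2z^2/4$. Each voter has at most one other piece, and its length is her cash when the process is stopped. So there are at most $v$ such pieces, of total length at most $1$. For these, we use $\frac14+\frac{vz}{2}\ge vz-v^2z^2/4$, which is equivalent to $(1-vz)^2\ge0$. All pieces together have length at least $vT-D$. Summing and dividing by $v$ gives
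\begin{equation}\label{eq:refined}
    \avg_V(r_{\le h})+\frac34\ge vT-D-\frac{vI}{2}.
\end{equation}
The cash of voter $i$ at time $\theta$ is at most $\max\{\theta-d_i,0\}$. Using this up to a time $\tau\in[0,T]$, and the bound of $1$ on the total cash afterwards, we get
\[ I\le\frac12\sum_{i\in V}\max\{\tau-d_i,0\}^2+T-\tau. \]
For $\tau=1/v$, the sum is at most $1/v$. For $\tau=(1+D)/v$, it is at most $\sum_{i\in V}(\tau-d_i)^2=s+1/v$. Substituting into~\eqref{eq:refined} yields, respectively,
\[ \avg_V(r_{\le h})\ge\frac{vT-1}{2}-D\qquad\text{and}\qquad\avg_V(r_{\le h})\ge\frac{vT-1-D}{2}-\frac{sv}{4}. \]
If a chosen $\tau$ exceeds $T$, the corresponding right-hand side is negative and the inequality is trivial. The claim follows from $vT\ge\ell$ and $D\le m$.
\end{proof}

\subsection{Tightness for Dynamic Phragmén}

The construction below adds indebted voters to a variant of the cyclic instance of \citet[Proposition~1]{Sko21}.

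\begin{proposition}
For every $m\ge1$ and $\varepsilon>0$, there is an instance with a group $V$ that is waiting at some depth $h$ under dynamic Phragmén and satisfies $|X\cap\bigcup_{i\in V}A_i|=m$ and
\[ \avg_V(r_{\le h})\le\frac{\alpha h}{2}-m+\varepsilon,\qquad\text{where }\alpha=|V|/n. \]
\end{proposition}

\begin{proof}
Fix an integer $k\ge2$ with $m/(2k)<\varepsilon$. For a large integer $p$, let
\[ q=(k-1)p,\qquad w=\frac{q(q+1)}{2}+1,\qquad h=\left\lfloor\frac{mw}{p}\right\rfloor. \]
The electorate consists of disjoint sets $P$, $Q$, and $W$ of sizes $p$, $q$, and $w$, and $V=P\cup Q$. There are $m$ implemented candidates, each with supporter set $P$. Thus, the voters in $P$ have debt $m/p$ and all others have none. The remaining candidates are $h$ \emph{common} candidates with supporter set $V$ and, for each $i\in Q$, $h$ \emph{private} candidates with supporter set $W\cup\{i\}$.

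We show by induction that the first $h$ purchases are private, and that after each of them the $j$-th poorest voter in $Q$ holds at most $(j-1)/w$. This bound is true at time $0$. The next purchase always occurs within time $1/w$, since $W$ alone can then afford a private candidate. Hence it occurs by time $h/w\le m/p$, and $P$ has no cash yet. At that moment the $j$-th poorest voter in $Q$ holds at most $j/w$, so $V$ holds at most $q(q+1)/(2w)<1$. The purchase is therefore private, and it is made by $W$ together with a richest voter in $Q$. Resetting her cash to $0$ restores the bound.

It follows that $V$ is waiting at depth $h$ and that $\avg_V(r_{\le h})=h/(kp)$. As $p\to\infty$, we have
\[ \alpha h\to km\qquad\text{and}\qquad\frac{h}{kp}\to\frac{m(k-1)^2}{2k}=\frac{km}{2}-m+\frac{m}{2k}. \]
So the claim holds for all sufficiently large $p$.
\end{proof}

\end{document}
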